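\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\begin{frontmatter}
\title{The number of solutions of Chern-Simons Higgs models on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a connected graph with $\ell$ vertices, we count the solutions of the Chern-Simons Higgs model
$$\Delta u=\lambda e^u(e^u-1)+f,$$
where $\lambda\neq0$ and $f$ is an arbitrary function with mean $\overline f$. Earlier work provides two solutions, or three in some cases. We prove that for $\lambda<0$ there are at most $2^\ell$ solutions if $\overline f<0$, and at most $2^\ell-1$ if $\overline f\geq0$. Equality holds for every graph and every $f$ once $\lambda$ is sufficiently negative. For $\lambda>0$ there are at most $3^\ell-1$ solutions, and this number is also attained on every graph. In the subcase $\lambda>0$, $\overline f\leq0$, we locate the maximal number only between $3^{\ell-1}$ and $3^\ell-2$. We also show that the solution is unique at the negative critical parameter, but need not be unique at the positive one. The upper bounds come from the topological degree of the complexified equation on a product of strips. The same method gives the sharp bound $2^\ell-1$ for a Kazdan-Warner equation.
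\end{abstract}
\end{frontmatter}

\section{Introduction}

The self-dual vortices of Hong, Kim, Pac \cite{HKP} and Jackiw, Weinberg \cite{JW} are described, on a flat 2-torus, by the equation
$$\Delta u=\lambda e^u(e^u-1)+4\pi\sum_{i}\delta_{p_i}.$$
Caffarelli and Yang \cite{CY} found a critical value of $\lambda>0$ separating existence from nonexistence. Tarantello \cite{T} obtained a second solution above that value and studied the behaviour of the two solutions as $\lambda\to+\infty$.

On graphs, the study of equations with exponential nonlinearities goes back to the work of Grigor'yan, Lin and Yang \cite{GLY} on the Kazdan-Warner equation. Sun and Wang \cite{SW} brought the Brouwer degree into the subject, and Hua, Sun and Wang \cite{HSW} computed it for general exponential nonlinearities. For the mean field equation, see Huang, Lin, Yau \cite{HLY} and Huang, Wang, Yang \cite{HWY}.

Let us fix the notation. Throughout, $(V,E)$ is a connected finite graph with $\ell\geq2$ vertices, a positive measure $\mu$, and positive symmetric weights $w_{xy}$. For a real or complex function $u$ on $V$ we put
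$$\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x)),\qquad \int_Vu\,d\mu=\sum_{x\in V}\mu(x)u(x).$$
We write $\overline u$ for the mean of $u$ and $\|u\|=\max_V|u|$. For real $u$ we have $\int_V|\nabla u|^2d\mu=-\int_Vu\Delta u\,d\mu$. The first positive eigenvalue of $-\Delta$ is denoted by $\lambda_1$, and
$$\mu_0=\min_V\mu,\qquad D=\max_{x\in V}\frac1{\mu(x)}\sum_{y\sim x}w_{xy}.$$
Given $\lambda\in\R\setminus\{0\}$ and $f:V\to\R$, the Chern-Simons Higgs model is
\begin{equation}\label{CS}
\Delta u=\lambda h(u)+f\quad\text{in }V,\qquad h(u)=e^u(e^u-1).
\end{equation}
Its real solutions are the critical points of
$$J_\lambda(u)=\frac12\int_V|\nabla u|^2d\mu+\frac\lambda2\int_V(e^u-1)^2d\mu+\int_Vfu\,d\mu,$$
and we denote their number by $N(\lambda,f)$.

For $\lambda>0$ and $f=4\pi\sum_i\delta_{p_i}$, the solvability of (\ref{CS}) was settled in \cite{HLY} and by Hou and Sun \cite{HS}. The general case is due to Li, Sun and Yang.

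\begin{theoremA}[{\cite[Theorems 1 and 3]{LSY}}]
The real solutions of (\ref{CS}) are uniformly bounded when $(\lambda,f)$ ranges over a compact subset of $\{\lambda\overline f\neq0\}$. If $\lambda\overline f<0$, then $N(\lambda,f)\geq1$. If $\overline f>0$, there is $\Lambda^\ast>0$ such that $N=0$ for $0<\lambda<\Lambda^\ast$, $N\geq1$ for $\lambda=\Lambda^\ast$, and $N\geq2$ for $\lambda>\Lambda^\ast$. If $\overline f<0$, there is $\Lambda_\ast<0$ such that $N=0$ for $\Lambda_\ast<\lambda<0$, $N\geq1$ for $\lambda=\Lambda_\ast$, and $N\geq2$ for $\lambda<\Lambda_\ast$.
\end{theoremA}

Hou and Qiao \cite{HQ} extended this result to a generalized model. The strongest multiplicity result for (\ref{CS}) that we know is that of Wang, Wu and Zhong \cite{WWZ}. They showed that if $\ell$ is even and $\lambda$ is sufficiently negative, then $N\geq2$ for $\overline f>0$ and $N\geq3$ for $\overline f<0$. They also found a solution when $\overline f=0$ and $|\lambda|$ is large. As for upper bounds, the general theory of fewnomials \cite{Kh} bounds the number of nondegenerate solutions by $2^{O(\ell^2)}$; see \cite{LT} for an application to circuit equations of a similar form.

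Our aim is to find how many solutions (\ref{CS}) can have. The real Brouwer degree, which is $0$ or $\pm1$ by \cite{LSY}, cannot see this number, because solutions are counted with signs. We therefore allow $u$ to take values in a complex strip, where every zero counts positively. The width of the strip is chosen so that the maximum principle applies to $\im u$. We treat three nonlinearities $g$ at once, each with a width $\rho$ and an integer $k$:
$$\begin{array}{llll}
\text{(I)}& g=\lambda h,\ \lambda<0,\quad& \rho=\pi/2,\quad& k=2;\\
\text{(II)}& g=\lambda h,\ \lambda>0,& \rho=\pi,& k=3;\\
\text{(III)}& g(\zeta)=-e^\zeta,& \rho=\pi,& k=2.
\end{array}$$
Let $\Omega=\{u\in\C^V:\|\im u\|<\rho\}$ and $\Omega_R=\{u\in\Omega:\|\re u\|<R\}$. For $\epsilon\geq0$ and $t\in[0,1]$, define holomorphic maps from $\C^V$ to $\C^V$ by
$$F_{\epsilon,t}(u)=-t\Delta u+\epsilon u+g(u)+f,\qquad F=F_{0,1}.$$
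In cases (I) and (II), the real zeros of $F$ are the solutions of (\ref{CS}). We begin with an a priori estimate, which needs no assumption on $\overline f$.

\begin{theorem}\label{apriori}
Let $f:V\to\R$ be arbitrary. In each of the cases (I)--(III):\\
$(i)$ for every $\epsilon>0$ there is $R_0$ such that, for all $t\in[0,1]$, every zero of $F_{\epsilon,t}$ in the closure $\cl\Omega$ lies in $\Omega_{R_0}$;\\
$(ii)$ $F$ has finitely many zeros in $\Omega$.
\end{theorem}

Next we compute the degree. Let $n(f)$ be the number of zeros of $F$ in $\Omega$, counted with multiplicity.

\begin{theorem}\label{degree}
In each of the cases (I)--(III), for $\epsilon>0$ and $R\geq R_0$,
$$\deg(F_{\epsilon,1},\Omega_R,0)=k^\ell.$$
Moreover $n(f)\leq k^\ell$ for every $f$, and $n(f)\leq k^\ell-1$ if $\overline f\geq0$. In case (II), $n(f)\leq3^\ell-2$ if $\overline f\leq0$.
\end{theorem}

This leads to our main result.

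\begin{theorem}\label{main}
There is a constant $C_0$, depending only on the graph, for which the following hold.\\
$(\mathsf a)$ If $\lambda<0$, then
$$N(\lambda,f)\leq\begin{cases}2^\ell&\text{if }\ \overline f<0,\\ 2^\ell-1&\text{if }\ \overline f\geq0.\end{cases}$$
Equality holds whenever $\lambda\leq-C_0(1+\|f\|)$. In this range all solutions are nondegenerate, and $\binom\ell q$ of them have Morse index $q$, for $1\leq q\leq\ell$. The remaining solution, present only if $\overline f<0$, is a local minimum of $J_\lambda$.\\
$(\mathsf b)$ If $\lambda>0$ and $\overline f>0$, then $N(\lambda,f)\leq3^\ell-1$. Equality holds whenever $\lambda\geq C_0(1+\|f\|)$ and $\min_Vf>1+D\log(2\lambda)$.\\
$(\mathsf c)$ If $\lambda>0$ and $\overline f\leq0$, then $N(\lambda,f)\leq3^\ell-2$. On every graph there are such pairs with $N(\lambda,f)\geq3^{\ell-1}$.
\end{theorem}

The conditions for equality in $(\mathsf b)$ are met by $f=sf_0$ and $\lambda=C_0(1+\|f\|)$, for any positive function $f_0$ and all large $s$. This includes the vortex sources with a vortex of the same high multiplicity at every vertex. Hence, on every graph,
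$$\max_{\lambda<0,\,f}N(\lambda,f)=2^\ell,\qquad\max_{\lambda>0,\,f}N(\lambda,f)=3^\ell-1.$$
The threshold in $(\mathsf a)$ has the right order in $\|f\|$, since $\Lambda_\ast\leq4\overline f$ when $\overline f<0$. Part $(\mathsf c)$ is the one case that we have not made sharp. We expect the maximum there to be $3^{\ell-1}$, but we have no proof.

The lower bounds are obtained by choosing a branch of the nonlinearity at each vertex. This idea is familiar from the anti-continuum limit of MacKay and Aubry \cite{MA}. It gives $2^\ell$ solutions for certain convex nonlinearities in Teles and Tomei \cite{TT}, and $3^\ell$ for the Nagumo equation in Stehl\'ik \cite{St}. The main point of Theorem \ref{main} is the matching upper bound, which holds for all values of the parameters.

If $f$ is fixed and $\lambda\to+\infty$, fewer solutions survive. As on the torus \cite{T}, the limit involves the Kazdan-Warner equation
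\begin{equation}\label{KW}
\Delta v=-e^v+f\quad\text{in }V.
\end{equation}

\begin{theorem}\label{large}
$(\mathsf a)$ For every $f$, the equation (\ref{KW}) has at most $2^\ell-1$ real solutions.\\
$(\mathsf b)$ Fix $f$ and let $\lambda>0$ be sufficiently large. Then $N(\lambda,f)=1$ if $\overline f\leq0$, and $2\leq N(\lambda,f)\leq2^\ell$ if $\overline f>0$. If $0<\int_Vf\,d\mu<\lambda_1\mu_0$, then $N(\lambda,f)=2$.\\
$(\mathsf c)$ Let $f=sf_0$, where $f_0>0$ and $s$ is sufficiently large. Then (\ref{KW}) has exactly $2^\ell-1$ real solutions, and $N(\lambda,f)=2^\ell$ for all sufficiently large $\lambda$.
\end{theorem}

Finally, the two critical numbers of Theorem A behave differently.

\begin{theorem}\label{critical}
$(\mathsf a)$ If $\overline f<0$, then $N(\Lambda_\ast,f)=1$, and $N(\lambda,f)=2$ for all $\lambda<\Lambda_\ast$ sufficiently close to $\Lambda_\ast$.\\
$(\mathsf b)$ There are a graph with two vertices and a positive function $f$ such that $N(\Lambda^\ast,f)\geq2$.
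\end{theorem}

Theorem \ref{apriori} is proved in Section \ref{s2} and Theorem \ref{degree} in Section \ref{s3}. Section \ref{s4} contains the proof of Theorem \ref{main}. Sections \ref{s5} and \ref{s6} deal with Theorems \ref{large} and \ref{critical} respectively.

\section{A priori estimate}\label{s2}

In this section we prove Theorem \ref{apriori}, treating the imaginary and real parts in turn. Since $\Delta$ is invertible on functions of mean zero, there is a unique real function $\varphi$ with
$$\Delta\varphi=f-\overline f,\qquad\overline\varphi=0.$$
We keep this notation for the rest of the paper. For real $s$, the value $g(s+i\rho)$ in the cases (I), (II), (III) is respectively
\begin{equation}\label{edge}
|\lambda|(e^{2s}+ie^s),\qquad\lambda(e^{2s}+e^s),\qquad e^s.
\end{equation}
In particular $\im g(s+i\rho)\geq0$.

\begin{lemma}\label{boundary}
If $\epsilon>0$, then $F_{\epsilon,t}$ has no zero on $\partial\Omega$. At every zero $u\in\partial\Omega$ of $F$, the derivative $F'(u)$ is invertible.
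\end{lemma}

\begin{proof}
Let $u\in\partial\Omega$ be a zero of $F_{\epsilon,t}$, and put $\theta=\im u$. The zero set is invariant under complex conjugation, so we may assume that $\theta(x)=\rho$ for some $x$. At any such vertex,
$$0=-t\Delta\theta(x)+\epsilon\rho+\im g(u(x)),$$
and the three terms on the right are nonnegative. This is impossible if $\epsilon>0$.

Let $\epsilon=0$ and $t=1$. In case (I) the last term is positive, so $F$ has no zero on $\partial\Omega$. In cases (II) and (III) we get $\Delta\theta(x)=0$, so $\theta=\pi$ at all neighbours of $x$. By connectedness $u=v+i\pi$ with $v$ real. Then $F'(u)=-\Delta+c$, where $c=\lambda(2e^{2v}+e^v)$ or $c=e^v$. As $c>0$, this operator is invertible.
\end{proof}

\begin{lemma}\label{bounded}
For fixed $\epsilon>0$, the zeros of $F_{\epsilon,t}$ in $\cl\Omega$ are bounded uniformly in $t\in[0,1]$. The zeros of $F$ in $\cl\Omega$ are also bounded.
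\end{lemma}

\begin{proof}
Suppose that $F_{\epsilon,t_j}(u_j)=0$, $u_j\in\cl\Omega$ and $M_j=\|u_j\|\to\infty$, where either $\epsilon>0$, or $\epsilon=0$ and $t_j=1$. The equation gives $\|g(u_j)\|\leq(2D+\epsilon)M_j+\|f\|$. Since $|g(\zeta)|\geq ce^{\re\zeta}$ for $\re\zeta\geq1$, with some $c>0$, we obtain
$$\re u_j\leq C+\log M_j.$$
Along a subsequence, $t_j\to t$ and $u_j/M_j\to q$. The function $q$ is real, $q\leq0$ and $\min_Vq=-1$. If $q(x)=-1$, then $g(u_j(x))\to0$. Dividing the equation by $M_j$, we find
$$t\Delta q(x)+\epsilon=0\qquad\text{whenever }q(x)=-1.$$
Since $\Delta q\geq0$ at a minimum point, this is a contradiction if $\epsilon>0$.

If $\epsilon=0$ and $t=1$, the set $\{q=-1\}$ contains the neighbours of each of its points, so $q\equiv-1$. Then $\Delta u_j-f=g(u_j)\to0$ on $V$. Hence $\overline f=0$ and $u_j=c_j+\varphi+o(1)$, where $c_j$ are complex constants with $\re c_j\to-\infty$. Write $g(\zeta)=\alpha e^{2\zeta}+\beta e^\zeta$, and note that $\beta\neq0$. Integrating the equation yields
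$$0=e^{-c_j}\int_Vg(u_j)\,d\mu\longrightarrow\beta\int_Ve^\varphi d\mu\neq0,$$
again a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{apriori}.} Part $(i)$ follows from the two lemmas. By Lemma \ref{bounded}, the zeros of $F$ in $\cl\Omega$ form a compact set. By Lemma \ref{boundary}, those on $\partial\Omega$ are isolated. So the zeros in $\Omega$ form a compact analytic subset of $\Omega$, and a compact analytic subset of an open set in $\C^\ell$ is finite \cite{Ch}. \qed

\section{Topological degree}\label{s3}

In this section we prove Theorem \ref{degree}. We use the following standard facts about holomorphic maps \cite{Ch,Ll}. Let $U\subset\C^\ell$ be bounded and open, and let $G$ be a holomorphic map from a neighbourhood of $\cl U$ to $\C^\ell$ with no zero on $\partial U$. Then $G$ has finitely many zeros in $U$, each has a positive integer multiplicity, and the multiplicities add up to $\deg(G,U,0)$. In particular, this sum is unchanged by a holomorphic perturbation of $G$ that is small enough on $\partial U$.

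Real zeros will be produced by the Poincar\'e-Miranda theorem \cite{Ku}, in the following form.

\begin{lemma}\label{box}
Let $u_-<u_+$ be real functions on $V$, let $B=\{u:u_-\leq u\leq u_+\}$, and let $G:B\to\R^V$ be continuous. Suppose that for each $x\in V$ the component $G(u)(x)$ is positive on one of the two faces $\{u(x)=u_\pm(x)\}$ of $B$ and negative on the other. Then $G$ has a zero in the interior of $B$.
\end{lemma}

Suppose that $G(u)(x)=-\Delta u(x)+G_0(x,u(x))$. Then the hypothesis holds as soon as $G(u_-)<0<G(u_+)$ on $V$, because $-\Delta u(x)$ is nonincreasing in $u(y)$ for $y\neq x$. We call such $u_-$ and $u_+$ strict lower and upper solutions.

We first count zeros in one variable.

\begin{lemma}\label{one}
Let $\epsilon>0$ and $c\in\R$. For large $R$, the function $p(\zeta)=\epsilon\zeta+g(\zeta)+c$ has exactly $k$ zeros, counted with multiplicity, in the rectangle $\{|\re\zeta|<R,\ |\im\zeta|<\rho\}$.
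\end{lemma}

\begin{proof}
Let $(m,\gamma)=(2,\lambda)$ in cases (I) and (II), and $(m,\gamma)=(1,-1)$ in case (III). In all cases $\gamma e^{\pm im\rho}>0$. We follow $\arg p$ counterclockwise around the rectangle, up to errors $o(1)$ as $R\to\infty$.

On the right side $p=\gamma e^{m\zeta}(1+o(1))$. So the argument increases by $2m\rho$, and $p/|p|\to1$ at both right corners. On the left side $p=-\epsilon R(1+o(1))$. So the argument does not change, and $p/|p|\to-1$ at both left corners. On the top side $\im p\geq\epsilon\rho>0$ by (\ref{edge}), so the argument increases by $\pi$. By symmetry it also increases by $\pi$ on the bottom side. The number of zeros is therefore $1+m\rho/\pi=k$.
\end{proof}

\noindent{\it Proof of Theorem \ref{degree}.} By Theorem \ref{apriori} $(i)$ and homotopy invariance, $\deg(F_{\epsilon,t},\Omega_R,0)$ is independent of $t\in[0,1]$ and of $R\geq R_0$. The map $F_{\epsilon,0}$ is the product of $\ell$ functions of the kind in Lemma \ref{one}, and $\Omega_R$ is the product of the corresponding rectangles. Hence the degree is $k^\ell$. In other words, $F_{\epsilon,1}$ has exactly $k^\ell$ zeros in $\Omega$, counted with multiplicity.

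Let $U$ be a union of small balls around the finitely many zeros of $F$ in $\Omega$, with disjoint closures contained in $\Omega$. For small $\epsilon>0$, the map $F_{\epsilon,1}$ has $n(f)$ zeros in $U$. Thus $n(f)\leq k^\ell$. To improve this bound, we exhibit zeros of $F_{\epsilon,1}$ in $\Omega\setminus U$.

{\it Case 1: $\overline f>0$.} Put $A=\|\varphi\|+1$ and $u_\pm=\varphi-\overline f/\epsilon\pm A$. Then
$$F_{\epsilon,1}(u_\pm)=\epsilon(\varphi\pm A)+g(u_\pm),\qquad g(u_\pm)=O(e^{-\overline f/\epsilon})=o(\epsilon).$$
For small $\epsilon$, these are strict lower and upper solutions. Lemma \ref{box} gives a real zero between them. It tends to $-\infty$ as $\epsilon\to0$, so it lies outside $U$. Hence $n(f)\leq k^\ell-1$.

{\it Case 2: $\overline f<0$, in case (II).} The equation $-\Delta v+\lambda(e^{2v}+e^v)+f=0$ has a real solution $v$, because $\varphi-A$ and $A$ are strict lower and upper solutions for a large constant $A$. Then $u_0=v+i\pi$ is a zero of $F$, and $H=F'(u_0)=-\Delta+c$ with $c>0$. By the implicit function theorem, $F_{\epsilon,1}$ has a zero $u_\epsilon=u_0-\epsilon H^{-1}u_0+O(\epsilon^2)$. Since $H$ is real,
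$$\im u_\epsilon=\pi-\epsilon\pi H^{-1}1+O(\epsilon^2).$$
The maximum principle gives $H^{-1}1>0$. So for small $\epsilon$, the function $u_\epsilon$ and its complex conjugate are two distinct zeros in $\Omega\setminus U$. Hence $n(f)\leq3^\ell-2$.

{\it Case 3: $\overline f=0$.} For a small constant $\delta>0$, each of the maps $F\pm\delta$ has $n(f)$ zeros in $U$. Thus $n(f)\leq n(f\pm\delta)$, and the bounds of Cases 1 and 2 carry over. \qed

\section{Multiplicity results}\label{s4}

In this section we prove Theorem \ref{main}. Real functions belong to $\Omega$, so $N(\lambda,f)\leq n(f)$, and all the upper bounds follow from Theorem \ref{degree}. It remains to construct solutions.

For a proper subset $L\subsetneq V$, let $\psi_L$ be the solution of
$$-\Delta\psi_L=1\ \text{ on }L,\qquad\psi_L=0\ \text{ on }V\setminus L.$$
By the maximum principle it exists, is unique, and is positive on $L$. Let $\tau=\max_L\|\psi_L\|$. Put $a=|\lambda|$ and $b=\|f\|+2$. We choose $C_0>2$, depending only on $D$ and $\tau$, so that $a\geq C_0(1+\|f\|)$ implies
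\begin{equation}\label{C0}
D\big(\log(2a)+\tau b\big)+\|f\|<\frac{3a}{16}.
\end{equation}
We assume $a\geq C_0(1+\|f\|)$ throughout this section, and set
$$u_L=-\log a-b\psi_L.$$

Two observations apply to every real function $u$ with $u_L\leq u\leq\log2$. First, (\ref{C0}) gives $|\Delta u|+|f|<3a/16$. The values of $h$ at $\log\frac12$, $\log\frac34$, $\log2$ are $-\frac14$, $-\frac3{16}$, $2$. Therefore
\begin{equation}\label{sign1}
\lambda F(u)(x)<0\ \text{ if }u(x)\in\{\log\tfrac12,\log\tfrac34\},\qquad\lambda F(u)(x)>0\ \text{ if }u(x)=\log2.
\end{equation}
Second, if $x\in L$ and $u(x)=u_L(x)$, then $-\Delta u(x)\leq-\Delta u_L(x)=-b$ and $|\lambda h(u(x))|\leq ae^{u_L(x)}\leq1$. Therefore
\begin{equation}\label{sign2}
F(u)(x)\leq-b+1+\|f\|<0\qquad\text{if }x\in L\text{ and }u(x)=u_L(x).
\end{equation}

\begin{lemma}\label{negative}
Let $\lambda<0$. For every nonempty $S\subset V$, the equation (\ref{CS}) has a solution with $u>\log\frac34$ on $S$ and $u<\log\frac12$ on $V\setminus S$. If $\overline f<0$, this also holds for $S=\varnothing$. Each such solution is nondegenerate and has Morse index $\#S$.
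\end{lemma}

\begin{proof}
Let $S\neq\varnothing$ and $L=V\setminus S$. Consider the box
$$\log\tfrac34\leq u\leq\log2\ \text{ on }S,\qquad u_L\leq u\leq\log\tfrac12\ \text{ on }L.$$
Its elements satisfy $u_L\leq u\leq\log2$ on $V$. By (\ref{sign1}) and (\ref{sign2}), Lemma \ref{box} applies and gives the solution.

Let $S=\varnothing$ and $\overline f<0$. The constant $\log\frac12$ is a strict upper solution, since $a/4>\|f\|$. Also $F(\varphi-A)\to\overline f<0$ as $A\to+\infty$. So Lemma \ref{box} gives a solution below $\log\frac12$.

The Hessian of $J_\lambda$ at $u$ is
$$Q(\xi)=\int_V|\nabla\xi|^2d\mu-a\int_Vh'(u)\xi^2d\mu.$$
On $V\setminus S$ we have $h'(u)<0$, so $Q$ is positive definite on the functions supported there. On $S$ we have $ah'(u)>3a/8>2D$ by (\ref{C0}). Since $\int_V|\nabla\xi|^2d\mu\leq2D\int_V\xi^2d\mu$, the form $Q$ is negative definite on the functions supported in $S$. These two subspaces have complementary dimensions, which proves the last assertion.
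\end{proof}

\begin{lemma}\label{positive}
Let $\lambda>0$ and $P=\{x\in V:f(x)>1+D\log(2\lambda)\}$. For any disjoint sets $L,M\subset P$ with $L\neq V$, the equation (\ref{CS}) has a solution such that
$$u<-\log\lambda\ \text{ on }L,\qquad-\log\lambda<u<\log\tfrac12\ \text{ on }M,\qquad u>\log\tfrac12\ \text{ elsewhere}.$$
\end{lemma}

\begin{proof}
Consider the box in which $u(x)$ ranges over $[u_L(x),-\log\lambda]$ for $x\in L$, over $[-\log\lambda,\log\frac12]$ for $x\in M$, and over $[\log\frac12,\log2]$ for all other $x$. Again $u_L\leq u\leq\log2$ on $V$. If $x\in P$ and $u(x)=-\log\lambda$, then
$$F(u)(x)\geq-D\log(2\lambda)-1+f(x)>0.$$
By (\ref{sign1}) and (\ref{sign2}), $F(u)(x)$ is negative on the faces $u(x)=u_L(x)$, $x\in L$, and $u(x)=\log\frac12$, and it is positive on the faces $u(x)=\log2$. So Lemma \ref{box} applies.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} In $(\mathsf a)$, Lemma \ref{negative} gives $2^\ell$ distinct solutions if $\overline f<0$, and $2^\ell-1$ otherwise. By the upper bound there are no others, and the statement on Morse indices follows.

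In $(\mathsf b)$, the hypothesis on $\min_Vf$ says that $P=V$. There are $3^\ell-1$ admissible pairs $(L,M)$ in Lemma \ref{positive}, and they give distinct solutions.

In $(\mathsf c)$, fix a vertex $z$ and a function $f_0$ that is positive on $V\setminus\{z\}$ and has $\overline{f_0}\leq0$. Take $f=sf_0$ and $\lambda=C_0(1+\|f\|)$. For large $s$ we have $P=V\setminus\{z\}$, and Lemma \ref{positive} gives $3^{\ell-1}$ solutions. \qed

\section{Large positive parameter}\label{s5}

In this section we prove Theorem \ref{large}. Part $(\mathsf a)$ follows from case (III) of Theorem \ref{degree}, because integrating (\ref{KW}) shows that a real solution forces $\overline f>0$.\\

\noindent{\it Proof of Theorem \ref{large} $(\mathsf b)$.} Here $C$ denotes constants depending only on $f$ and the graph. Let $u$ be a real solution of (\ref{CS}) with $\lambda>0$. At a maximum point of $u$ we have $\lambda h(u)\leq\|f\|$. Since $h$ is negative on $(-\infty,0)$ and increasing on $[0,\infty)$, this inequality holds on all of $V$. Thus $\Delta u\leq2\|f\|$. As $\Delta u$ has mean zero, $\|\Delta u\|\leq C$. Consequently
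\begin{equation}\label{osc}
\max_Vu-\min_Vu\leq C,\qquad\lambda\|h(u)\|\leq C.
\end{equation}

The functional $J_\lambda$ is strictly convex on $\{u>\log\frac12\}$, so it has at most one critical point there. For large $\lambda$ it has exactly one, by Lemma \ref{positive} with $L=M=\varnothing$.

Any other solution has $u(x)\leq\log\frac12$ at some vertex $x$, and then (\ref{osc}) gives $\lambda e^{u(x)}\leq C$. Hence $v=u+\log\lambda$ satisfies $v\leq C$ on $V$, and
\begin{equation}\label{pert}
-\Delta v-e^v+\lambda^{-1}e^{2v}+f=0.
\end{equation}
Integration gives
\begin{equation}\label{mass}
\int_Ve^v(1-\lambda^{-1}e^v)\,d\mu=\int_Vf\,d\mu.
\end{equation}
For large $\lambda$ the left side is positive. So there is no such solution if $\overline f\leq0$, and $N(\lambda,f)=1$ in that case.

Let $\overline f>0$. By (\ref{mass}) and (\ref{osc}), $\|v\|\leq C$. As $\lambda\to+\infty$, such functions $v$ can therefore accumulate only at real solutions of (\ref{KW}). So for large $\lambda$ they lie in the set $U$ from the proof of Theorem \ref{degree}, taken for case (III). The left side of (\ref{pert}) is a small holomorphic perturbation of $F$ on $\cl U$, so it has at most $n(f)\leq2^\ell-1$ zeros in $U$. Hence $N(\lambda,f)\leq2^\ell$. The bound $N(\lambda,f)\geq2$ is contained in Theorem A.

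Finally let $0<\int_Vf\,d\mu<\lambda_1\mu_0$. For large $\lambda$, (\ref{mass}) gives $e^v<\lambda_1$ on $V$. By the mean value theorem, the difference $\xi$ of two such solutions of (\ref{pert}) satisfies $-\Delta\xi=c\xi$ with $0<c<\lambda_1$. Then $\int_Vc\xi\,d\mu=0$, and so
$$\lambda_1\int_V(\xi-\overline\xi)^2d\mu\leq\int_V|\nabla\xi|^2d\mu=\int_Vc\xi^2d\mu\leq\int_Vc(\xi-\overline\xi)^2d\mu.$$
Thus $\xi$ is constant, and $\int_Vc\xi\,d\mu=0$ forces $\xi=0$. Hence $N(\lambda,f)=2$. \qed\\

\noindent{\it Proof of Theorem \ref{large} $(\mathsf c)$.} Let $G(v)=-\Delta v-e^v+sf_0$, $b=s\|f_0\|+2$ and $T=2\log s$. For $L\subsetneq V$, consider the box
$$-b\psi_L\leq v\leq0\ \text{ on }L,\qquad0\leq v\leq T\ \text{ on }V\setminus L.$$
For large $s$, the following inequalities hold on its faces:
$$\begin{array}{ll}
G(v)(x)\leq-b+s\|f_0\|<0&\text{if }x\in L,\ v(x)=-b\psi_L(x),\\[0.5ex]
G(v)(x)\geq-DT-1+s\min_Vf_0>0&\text{if }v(x)=0,\\[0.5ex]
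G(v)(x)\leq D(T+\tau b)-s^2+s\|f_0\|<0\quad&\text{if }v(x)=T.
\end{array}$$
The $2^\ell-1$ boxes have disjoint interiors, and Lemma \ref{box} gives a solution of (\ref{KW}) inside each. For fixed $s$ and large $\lambda$, the same signs hold for the left side of (\ref{pert}). This yields $2^\ell-1$ solutions $u=v-\log\lambda<\log\frac12$ of (\ref{CS}), in addition to the solution above $\log\frac12$. The upper bounds in $(\mathsf a)$ and $(\mathsf b)$ finish the proof. \qed

\section{The critical parameters}\label{s6}

In this section we prove Theorem \ref{critical}. For real $u$, let $\kappa(u)$ be the lowest eigenvalue of the self-adjoint operator $F'(u)=-\Delta+\lambda h'(u)$. By the Perron-Frobenius theorem it is simple and has a positive eigenfunction $\chi_u$. Although $h$ is not convex, the following inequality can take the place of convexity when $\lambda<0$.

\begin{lemma}\label{convex}
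If $\lambda<0$ and $u\neq v$ are real solutions of (\ref{CS}), then
$$\kappa(u)\int_V\chi_u(1-e^{u-v})\,d\mu>0.$$
\end{lemma}

\begin{proof}
Put $\xi=u-v$. By the convexity of the exponential,
$$\Delta e^\xi\geq e^\xi\Delta\xi=\lambda e^\xi(e^u-e^v)(e^u+e^v-1).$$
Also $h'(u)(1-e^\xi)=-e^\xi(e^u-e^v)(2e^u-1)$. Therefore
$$F'(u)(1-e^\xi)=\Delta e^\xi+\lambda h'(u)(1-e^\xi)\geq|\lambda|e^\xi(e^u-e^v)^2.$$
Multiplying by $\chi_u$ and integrating gives the claim.
\end{proof}

\noindent{\it Proof of Theorem \ref{critical} $(\mathsf a)$.} Let $u_\ast$ be a solution at $\lambda=\Lambda_\ast$, and suppose that $\kappa(u_\ast)\neq0$. For small $\delta$ with the sign of $\kappa(u_\ast)$,
$$F(u_\ast+\delta\chi_{u_\ast})=\delta\kappa(u_\ast)\chi_{u_\ast}+O(\delta^2)>0.$$
This strict upper solution remains one for some $\lambda\in(\Lambda_\ast,0)$. For large $A$, the function $\varphi-A$ is a strict lower solution below it. So (\ref{CS}) is solvable at that $\lambda$, contrary to Theorem A. Hence $\kappa(u_\ast)=0$, and Lemma \ref{convex} excludes a second solution at $\Lambda_\ast$.

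Now suppose that there are three distinct solutions for each term of a sequence of parameters increasing to $\Lambda_\ast$. By the bound in Theorem A and the uniqueness just proved, they all converge to $u_\ast$. The difference of two of them solves an equation $-\Delta\xi+c_j\xi=0$ with $c_j\to\Lambda_\ast h'(u_\ast)$. After normalization and along a subsequence, it converges to a nonzero multiple of $\chi_{u_\ast}$. So for some parameter in the sequence, the three solutions are strictly ordered, say $v<u<\tilde v$. Lemma \ref{convex} applied to $u$ and $v$ gives $\kappa(u)<0$. Applied to $u$ and $\tilde v$, it gives $\kappa(u)>0$. This contradiction shows that $N\leq2$ near $\Lambda_\ast$, and Theorem A gives $N\geq2$ for $\lambda<\Lambda_\ast$. \qed\\

\noindent{\it Proof of Theorem \ref{critical} $(\mathsf b)$.} Let $V=\{x,y\}$, $\mu(x)=2$, $\mu(y)=1$ and $w_{xy}=1/6$. For $r\in[\frac18,1]$, let $f_r(x)=r$ and $f_r(y)=1$, and write $\Lambda^\ast(r)$ for the critical number of $f_r$. Then
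\begin{align*}
F(u)(x)&=\tfrac1{12}(u(x)-u(y))+\lambda h(u(x))+r,\\
F(u)(y)&=\tfrac16(u(y)-u(x))+\lambda h(u(y))+1.
\end{align*}
For $\lambda>0$, every solution is negative by the maximum principle. Large constants are strict upper solutions, so a strict lower solution at $\lambda$ implies $\Lambda^\ast(r)\leq\lambda$. The constant $\log\frac12$ is one for $\lambda>4$. Integrating the equation and using $h\geq-\frac14$, we conclude that
$$4\overline{f_r}\leq\Lambda^\ast(r)\leq4.$$

The function $\Lambda^\ast(r)$ is continuous. It is lower semicontinuous by the uniform bound in Theorem A. It is upper semicontinuous because a solution at $\Lambda^\ast(r)$, being negative, is a strict lower solution for each $\lambda>\Lambda^\ast(r)$, and remains one when $r$ is changed slightly.

Call a solution at $\lambda=\Lambda^\ast(r)$ critical. Since $u(x)<0$ and $\log4<\frac32$, a critical solution with $u(y)\geq-\log4$ satisfies
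\begin{equation}\label{gap}
\lambda h(u(y))=-1-\tfrac16(u(y)-u(x))<-\tfrac34.
\end{equation}
As $h(-\log4)=-\frac3{16}$ and $\lambda\leq4$, no critical solution has $u(y)=-\log4$.

Let $I_+$ be the set of $r$ admitting a critical solution with $u(y)>-\log4$, and let $I_-$ be the set of $r$ admitting one with $u(y)<-\log4$. These sets cover $[\frac18,1]$. They are closed, by the continuity of $\Lambda^\ast$, the uniform bound, and the preceding paragraph.

For $r=1$ we have $\Lambda^\ast=4$, with the solution $u\equiv\log\frac12$. So $1\in I_+$. For $r=\frac18$, the function with values $\log\frac12$ at $x$ and $\log\frac12-6$ at $y$ is a strict lower solution for all $\lambda>\frac52$. Thus $\Lambda^\ast(\frac18)\leq\frac52$, so $\lambda h\geq-\frac58$ and (\ref{gap}) cannot hold. Hence $\frac18\in I_-$.

Since the interval is connected, some $r$ belongs to both $I_+$ and $I_-$. For this $r$ there are two distinct critical solutions. \qed

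\end{document}
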